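\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\Dh}{|D|^{\beta/2}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title[Blow-up for critical fractional Schr\"odinger equations]
{A short proof of blow-up for $L^2$-critical fractional Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Schr\"odinger equation, critical mass, blow-up rate, spectral property}
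\subjclass[2020]{Primary 35Q55; Secondary 35B44, 35R11}

\begin{abstract}
We consider the equation $iu_t-|D|^\beta u+|u|^{2\beta}u=0$ on the line, for $\beta$ slightly
below $2$. Lan proved that negative energy solutions with mass near that of the ground state
blow up in finite time, at a rate that exceeds the self-similar one by at most a fixed power of
$|\log(T-t)|$. We give a short proof of this theorem, in which the power can be taken
arbitrarily small. The proof needs no velocity parameter and no symmetry assumption. The
underlying spectral property, for which earlier proofs relied on numerical computations, is
proved by hand.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $1<\beta<2$, and let $|D|^\beta$ be the Fourier multiplier with symbol $|\xi|^\beta$.
We study the Cauchy problem
\begin{equation}\label{CP}
iu_t-|D|^\beta u+|u|^{2\beta}u=0,\qquad u(0)=u_0\in H^{\beta/2}(\R).
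\end{equation}
Throughout, $\|\cdot\|$ is the $L^2$ norm. Since $H^{\beta/2}\subset L^\infty$, the local theory
is standard (see \cite{HS}). There is a unique maximal solution
$u\in C([0,T);H^{\beta/2})\cap C^1([0,T);H^{-\beta/2})$. It conserves $\|u\|$ and the energy
\[
E(u)=\frac12\big\|\Dh u\big\|^2-\frac1{2\beta+2}\int|u|^{2\beta+2},
\]
and $\|\Dh u(t)\|\to\infty$ as $t\to T$ if $T<\infty$. The equation is invariant under phase
rotations, translations, and the scaling $\lambda^{-1/2}u(t/\lambda^\beta,x/\lambda)$, which
preserves the $L^2$ norm.

The \emph{ground state} $Q=Q_\beta$ is the even positive solution of
\[
|D|^\beta Q+Q-Q^{2\beta+1}=0
\]
that optimizes the Gagliardo--Nirenberg inequality \cite{FL,FLS}. It has $E(Q)=0$, and the
sharp inequality reads
\begin{equation}\label{GN}
\frac1{\beta+1}\int|v|^{2\beta+2}\le\Big(\frac{\|v\|}{\|Q\|}\Big)^{2\beta}\big\|\Dh v\big\|^2 .
\end{equation}
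In particular, solutions with $\|u_0\|<\|Q\|$ are global.

\subsection{The $L^2$-critical NLS}
For $\beta=2$, the threshold $\|Q\|$ was identified by Weinstein \cite{W}. Just above it,
Perelman \cite{P} constructed solutions blowing up at the log-log rate. Merle and Rapha\"el
\cite{MR1,MR2} proved that all negative energy solutions in this mass range blow up in finite
time, with a log-log upper bound on the rate. Their method combines modulation theory with a
\emph{local virial estimate}. That estimate rests on the coercivity of a quadratic form, known
as the \emph{spectral property}.

\subsection{Blow-up results for fractional equations}
For $\beta<2$ the Galilean and pseudo-conformal symmetries are lost. Krieger, Lenzmann and
Rapha\"el \cite{KLR} constructed minimal mass blow-up for the half-wave equation $\beta=1$.
For radial solutions, localized virial arguments are developed in \cite{BHL,ND}.

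Lan \cite{Lan} adapted the method of Merle and Rapha\"el to \eqref{CP} for $\beta$ near $2$.
He uses a profile depending on two parameters $b$ and $v$, with eight correctors found one at a
time, and he modulates five parameters. He obtains the spectral property by perturbing the index
computations of \cite{MR1}, together with three inequalities that were checked numerically there.

For even solutions of the half-wave equation, Park \cite{Park} gave a computer-assisted proof of
the spectral property and deduced finite time blow-up. Kim, Kwon and Park \cite{KKP} then
obtained the log-log upper bound. Both papers propose a velocity parameter as the way to treat
solutions that are not even.

\subsection{Main result}

\begin{theorem}\label{MT}
There is $\beta_0<2$ such that for every $\beta\in(\beta_0,2)$ and $\theta>0$ there is
$\alpha_0=\alpha_0(\beta,\theta)>0$ with the following property. If $u_0\in H^{\beta/2}(\R)$
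satisfies
\begin{equation}\label{data}
E_0:=E(u_0)<0,\qquad \|u_0\|<\|Q\|+\alpha_0,
\end{equation}
then the solution of \eqref{CP} blows up at a finite time $T$, and for $t$ close to $T$,
\begin{equation}\label{rate}
\big\|\Dh u(t)\big\|\le\sqrt{\frac{|\log(T-t)|^{\theta}}{T-t}} .
\end{equation}
\end{theorem}

\begin{remark}
The case $\theta=1/8$ is the main theorem of \cite{Lan}, with its constant $C^*$ equal to $1$.
No result of \cite{Lan} or \cite{MR1} is used below. Apart from the local theory and textbook
tools, we import only the facts on $Q$ and on the resolvent of $|D|^\beta$ listed in
Lemma~\ref{known}.
\end{remark}

\begin{remark}
The general scheme is that of Merle and Rapha\"el, as adapted by Lan. So is the idea of choosing
orthogonality conditions that cancel modulation terms in the virial identity. A one-parameter
profile expanded to arbitrary order, and the first three conditions in \eqref{orth}, are used in
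\cite{KKP} for even solutions of the half-wave equation. The main new points here are the
treatment of translations without a velocity parameter, and the proof of the spectral property.
\end{remark}

\subsection{Outline of the proof}
\subsubsection{The profile}
We solve the self-similar equation up to an error $O(|b|^N)$, with a single parameter $b$. Phase
invariance gives the solvability condition at every order, so no corrector has to be computed.

\subsubsection{Modulation and the local virial estimate}
We modulate $b$, the scale, the phase and the center. Pairing the equation with one test function
gives the local virial estimate. The motion of the center only adds a product of two linear forms
to the usual quadratic form, and we prove coercivity with this term included.

\subsubsection{The spectral property}
For $\beta=2$, the potential in the quadratic form is a multiple of an explicit probability
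density. Splitting a second moment into variance and squared mean reduces coercivity to the
Cauchy--Schwarz inequality and a few classical integrals. The Arzel\`a--Ascoli theorem then gives
the result for $\beta$ near $2$. This replaces the index theory, the numerics and the fractional
Hardy inequality used in \cite{Lan}.

\subsubsection{Conclusion}
A bounded correction makes the scale exactly monotone. Finite time blow-up and \eqref{rate} then
follow from one differential inequality.

\subsection{Notations}
From now on $7/4\le\beta<2$. We set
\[
p=2\beta+1,\quad F(z)=|z|^{2\beta}z,\quad (f,g)=\Re\int f\bar g,\quad
\Lambda=\tfrac12+y\partial_y,\quad \jy=\sqrt{1+y^2},
\]
and write $\eps=\eps_1+i\eps_2$ with $\eps_1,\eps_2$ real. The operators $\Lambda$ and
$i\Lambda^2$ are skew-symmetric, and $E'(v)=|D|^\beta v-F(v)$. The linearized operator is
$L\eps=L_+\eps_1+iL_-\eps_2$, where
\[
L_+=|D|^\beta+1-pQ^{2\beta},\qquad L_-=|D|^\beta+1-Q^{2\beta}.
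\]
Let $|g|_{a,k}=\max_{j\le k}\sup_y\jy^{a+j}|g^{(j)}(y)|$. We denote by $\Y$ the space of smooth
functions with $|g|_{1+\beta,k}<\infty$ for all $k$. Bounds in $\Y$ refer to each of these
norms. The space $\Y$ is stable under $\partial_y$ and $\Lambda$, and scaling gives
\begin{equation}\label{scal}
(E'(v),\Lambda v)=\beta E(v),\qquad v\in\Y .
\end{equation}

Remainders are measured in the norm $\|\eps\|_*^2=\|\Dh\eps\|^2+|\eps(0)|^2$. The
Cauchy--Schwarz inequality in Fourier variables gives, with $C$ independent of $\beta$,
\begin{equation}\label{morrey}
|\eps(y)-\eps(y')|\le C|y-y'|^{\frac{\beta-1}2}\|\eps\|_*,\qquad
|\eps(y)|\le C\jy^{1/2}\|\eps\|_* .
\end{equation}
Together with \eqref{GN} and $Q\lesssim\jy^{-1-\beta}$, this yields, for $Z$ in a bounded subset
of $\Y$,
\begin{equation}\label{basic}
\begin{gathered}
|(\eps,Z)|+|(|D|^\beta\eps,Z)|\lesssim\|\eps\|_*,\\
\int Q|\eps|^2\lesssim\|\eps\|_*^2,\qquad
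\int|\eps|^{2\beta+2}\lesssim\|\eps\|^{2\beta}\|\eps\|_*^2 .
\end{gathered}
\end{equation}
We fix an integer $N\ge2$ with $\kappa:=1/(2N-2)<\theta$. Unless stated otherwise, constants
depend only on $\beta$ and $N$.

\section{Construction of the blow-up profile}

\begin{proposition}[Approximate profile]\label{profile}
There are even functions $R_1,\dots,R_{N-1}\in\Y$ such that $W_b=Q+\sum_{j=1}^{N-1}b^jR_j$
satisfies, for small $|b|$,
\begin{equation}\label{Psi}
\Psi_b:=E'(W_b)+W_b-ib\Lambda W_b=O(|b|^N)\quad\text{in }\Y .
\end{equation}
Moreover $R_1=iS$, where $S$ is real, $L_-S=\Lambda Q$ and $c_0:=(S,\Lambda Q)>0$.
\end{proposition}

We recall the following facts from \cite{FL} and from \cite[Section 3 and Appendix C]{FLS}.

\begin{lemma}[Known properties]\label{known}
\leavevmode
\begin{enumerate}
\item $Q$ is smooth, decreasing in $|y|$, and comparable to $\jy^{-1-\beta}$. Every optimizer
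of \eqref{GN} has the form $cQ(\lambda(\cdot+x_0))$ with $c\in\mathbb C$, $\lambda>0$,
$x_0\in\R$.
\item $\ker L_+=\R Q'$. Also $L_-\ge0$ and $\ker L_-=\R Q$, by the Perron--Frobenius theorem.
\item The convolution kernel $G$ of $\G=(|D|^\beta+1)^{-1}$ satisfies
$|G|\lesssim\jy^{-1-\beta}$.
\end{enumerate}
\end{lemma}

All the decay estimates that we need come from the next lemma.

\begin{lemma}\label{resolvent}
Let $a\in\{2,1+\beta\}$, and let $h\in C^k$ with $|h|_{a,k}<\infty$. Then $g=\G h$ is $C^{k+1}$,
and
\[
|g|_{a,k}+\sup_y\jy^k|g^{(k+1)}(y)|\le C|h|_{a,k}.
\]
For $a=2$, the constant is independent of $\beta$.
\end{lemma}

\begin{proof}
Let $\widehat G=(1+|\xi|^\beta)^{-1}$. Uniformly in $\beta$, the functions $\widehat G$ and
$\widehat G''$ are bounded in $L^1$, and $\xi\widehat G$ is bounded in $L^2$. So
$|G|\le C\jy^{-2}$ and $\|G'\|\le C$ uniformly. Using also Lemma~\ref{known}(3), we see that $\G$
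is bounded for the norm $|\cdot|_{a,0}$, and that $\partial_y\G$ maps $L^2$ to bounded continuous
functions.

Since $g^{(j)}=\G h^{(j)}$, this gives the estimate for $|y|\le1$. For $|y|\ge1$ we use the
identity $[y\partial_y,\G]=\beta(\G-\G^2)$. It shows that, for $j\le k$, the function
$y^jg^{(j)}$ is a linear combination of terms $\G^n(y\partial_y)^lh$ with $n\ge1$ and $l\le j$.
Hence $y^jg^{(j)}=O(\jy^{-a})$, and $(y^kg^{(k)})'$ is bounded.
\end{proof}

\begin{lemma}\label{solve}
\leavevmode
\begin{enumerate}
\item $Q\in\Y$, and $|Q|_{2,3}$ is bounded independently of $\beta$.
\item As $\beta\to2$, we have $Q_\beta\to Q_2=3^{1/4}\sech^{1/2}(2y)$ in $C^2_{\rm loc}$.
\item If $h\in\Y$ is even and $(h,iQ)=0$, then $Lg=h$ has an even solution $g\in\Y$, and
$|D|^\beta g\in\Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $|Q^p|_{a,k}<\infty$, and apply Lemma~\ref{resolvent} to $Q=\G(Q^p)$. The
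derivative $(Q^p)^{(k+1)}$ is the sum of $pQ^{p-1}Q^{(k+1)}$ and of multiples of
\[
Q^{p-j}Q^{(k_1)}\cdots Q^{(k_j)},\qquad 1\le k_i\le k,\quad k_1+\dots+k_j=k+1 .
\]
All these terms are $O(\jy^{-a-k-1})$, provided that $Q^{p-j}=O(\jy^{-a(p-j)})$. For $a=1+\beta$
this holds by Lemma~\ref{known}(1), and induction gives $Q\in\Y$. For $a=2$ and $k\le2$ it holds
with uniform constants, because $j\le3<p$.

It remains to bound $|Q^p|_{2,0}$ uniformly. Testing \eqref{GN} on a fixed function gives
$\|Q\|\le C$. The equation of $Q$ and $E(Q)=0$ give $\beta\|\Dh Q\|^2=\|Q\|^2\le\int Q^{p+1}$.
Hence $1\le Q(0)\le C$. Monotonicity gives $2|y|Q(y)^2\le\|Q\|^2$. As $p\ge4$, the bound follows.

(2) By (1), the family $Q_\beta$ is precompact in $C^2_{\rm loc}\cap L^2$. Any limit as
$\beta\to2$ is an even decaying solution of $U''=U-U^5$ with $U(0)\ge1$. The only such solution
is $Q_2$.

(3) The Fredholm alternative and Lemma~\ref{known}(2) give an even solution
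$g\in H^\beta\subset L^\infty$. It satisfies $g=\G(h+Q^{2\beta}\tilde g)$ with
$\tilde g=pg_1+ig_2$, and $|Q^{2\beta}\tilde g|_{1+\beta,0}<\infty$. If
$|Q^{2\beta}\tilde g|_{1+\beta,k}$ is finite, then Lemma~\ref{resolvent} and the decay of
$Q^{2\beta}$ show that $|Q^{2\beta}\tilde g|_{1+\beta,k+1}$ is finite. Hence $g\in\Y$, and the
equation gives $|D|^\beta g\in\Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{profile}]
Let $W_b$ be any polynomial in $b$ with $W_0=Q$, whose coefficients $R$ are even and satisfy
$R,|D|^\beta R\in\Y$. Then $\partial_y^k(R/Q)=O(\jy^{-k})$ for all $k$, and $|W_b/Q-1|\le1/2$ for
small $|b|$. Since $F$ is smooth away from $0$ and $F(W_b)=Q^pF(W_b/Q)$, the map $b\mapsto\Psi_b$
is smooth with values in the even functions of $\Y$. Moreover,
\[
(\Psi_b,iW_b)=(E'(W_b)+W_b,iW_b)-b(\Lambda W_b,W_b)=0 .
\]
So if $\Psi_b=b^n\psi+O(|b|^{n+1})$ with $n\ge1$, then $(\psi,iQ)=0$. By Lemma~\ref{solve}(3) we
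can solve $LR_n=-\psi$. Adding $b^nR_n$ to $W_b$ makes the error $O(|b|^{n+1})$.

We start from $W_b=Q$, for which $\Psi_b=-ib\Lambda Q$, and iterate. The first step gives
$R_1=iS$ with $L_-S=\Lambda Q$. Finally $c_0=(S,L_-S)>0$, since $L_-\ge0$ and $L_-S\ne0$.
\end{proof}

\section{Modulation theory}

\subsection{Geometrical decomposition}
The next two statements are standard, and we include their short proofs.

\begin{lemma}\label{close}
Let $E(v_n)<0$ and $\limsup\|v_n\|\le\|Q\|$. Up to scalings, translations and phase rotations, a
subsequence of $(v_n)$ converges to $Q$ in $H^{\beta/2}$.
\end{lemma}

\begin{proof}
Rescale so that $\|\Dh v_n\|=\|\Dh Q\|$. Then $E(v_n)<0$ forces $\|v_n\|_{L^\infty}\gtrsim1$.
After translation and extraction, $v_n$ converges weakly and locally uniformly to some $v\neq0$.
Put $r_n=v_n-v$. Then $\|v\|\le\|Q\|$ and $\limsup\|r_n\|<\|Q\|$. By the Brezis--Lieb lemma
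\cite{BL},
\[
0>E(v_n)=E(v)+E(r_n)+o(1).
\]
Now \eqref{GN} gives $E(v)=0$ and $\|\Dh r_n\|\to0$, and then $\|v\|=\|Q\|$. So $r_n\to0$ in
$H^{\beta/2}$, and $v$ is an optimizer with the same two norms as $Q$. We conclude by
Lemma~\ref{known}(1).
\end{proof}

\begin{proposition}[Geometrical decomposition]\label{decomp}
For every small $\delta>0$ there is $\alpha_0>0$ such that, under \eqref{data}, there are $C^1$
functions $b,\gamma,\lambda,x$ on $[0,T)$ with
\[
u(t,x)=\frac{e^{i\gamma(t)}}{\lambda(t)^{1/2}}\,w\Big(t,\frac{x-x(t)}{\lambda(t)}\Big),\qquad
w=W_{b(t)}+\eps,\qquad |b|+\|\eps\|_{H^{\beta/2}}\le\delta,
\]
and
\begin{equation}\label{orth}
(\eps,i\Lambda W_b)=(\eps,i\Lambda^2W_b)=(\eps,\Lambda W_b)=(\eps,Q')=0 .
\end{equation}
\end{proposition}

\begin{proof}
At $u=Q$ and $(b,\gamma,\lambda,x)=(0,0,1,0)$, the derivatives of $\eps$ with respect to these
parameters are $-iS$, $-iQ$, $\Lambda Q$ and $Q'$. Their scalar products with $i\Lambda Q$,
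$i\Lambda^2Q$, $\Lambda Q$ and $Q'$ form the invertible matrix
\begin{equation}\label{matrix}
\begin{pmatrix}
-c_0&*&0&0\\ 0&\|\Lambda Q\|^2&0&0\\ 0&0&\|\Lambda Q\|^2&0\\ 0&0&0&\|Q'\|^2
\end{pmatrix}.
\end{equation}
Lemma~\ref{close}, the conservation laws and the implicit function theorem give the
decomposition at each time.

Two such decompositions differ by a symmetry that almost fixes $Q$. This symmetry must be close
to the identity, so the decompositions coincide, with $\gamma$ taken modulo $2\pi$. The parameters
are $C^1$ because $u\in C^1([0,T);H^{-\beta/2})$ and the symmetries can be moved onto the test
functions in \eqref{orth}.
\end{proof}

\subsection{Modulation estimates}
Let $ds=\lambda^{-\beta}dt$ and $W=W_{b}$. Then $E(w)=\lambda^\beta E_0$ and
\begin{equation}\label{weq}
iw_s=E'(w)+\gamma_sw+i\frac{\lambda_s}\lambda\Lambda w+i\frac{x_s}\lambda w_y,
\end{equation}
where the equation is tested against functions in $\Y$. We abbreviate
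\[
\eta=\|\eps\|_*,\qquad \rho=(|b|+\eta)\eta+|b|^N,\qquad \ell=\lambda\,e^{-(\eps,S)/c_0}.
\]
In what follows $\delta$ is small, and the constants do not depend on it.

\begin{proposition}\label{modest}
We have
\begin{gather}
\lambda^\beta|E_0|\lesssim\delta,\qquad |(\eps_1,Q)|\lesssim\lambda^\beta|E_0|+\rho,\label{energy}\\
\frac{x_s}\lambda=-\frac{(\eps_2,L_-Q')}{\|Q'\|^2}+O(\rho),\qquad
(\log\ell)_s=-b+O(\rho).\label{laws}
\end{gather}
\end{proposition}

\begin{proof}
The first bound follows from $E(Q)=0$. By \eqref{scal} and \eqref{Psi}, we have
$\beta E(W)=(\Psi_b,\Lambda W)=O(|b|^N)$, and $E'(W)=-Q+O(|b|)$ in $\Y$. By \eqref{basic},
\[
\lambda^\beta E_0=E(W)+(E'(W),\eps)+O(\eta^2)=-(\eps_1,Q)+O(\rho).
\]
This proves \eqref{energy}. Next, \eqref{weq} can be written as
\[
\eps_s=-iL\eps-b_s\partial_bW-i(\gamma_s-1)w+\Big(\frac{\lambda_s}\lambda+b\Big)\Lambda w
+\frac{x_s}\lambda w_y-i\mathcal E,
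\]
where $\mathcal E=\Psi_b-ib\Lambda\eps-[F(W+\eps)-F(W)-F'(Q)\eps]$. The bracket is
$O((|b|+|\eps|)|\eps|)$ pointwise. Put
$\Mod=|b_s|+|\gamma_s-1|+|\lambda_s/\lambda+b|+|x_s/\lambda|$. For $Z$ in a bounded subset of
$\Y$, \eqref{basic} gives
\begin{equation}\label{tested}
\begin{split}
(\eps_s,Z)={}&\Big(-iL\eps-b_s\,iS-(\gamma_s-1)iQ+\Big(\frac{\lambda_s}\lambda+b\Big)\Lambda Q
+\frac{x_s}\lambda Q',\,Z\Big)\\
&+O\big(\rho+(|b|+\eta)\Mod\big).
\end{split}
\end{equation}
If $Z$ is one of the four functions in \eqref{orth}, the left side equals
$-b_s(\eps,\partial_bZ)=O(\eta\Mod)$. Inverting \eqref{matrix}, we get
$\Mod\lesssim\eta+|b|^N$. The error in \eqref{tested} is therefore $O(\rho)$.

The choice $Z=Q'$ now gives the first law in \eqref{laws}. The choice $Z=S$ gives
\[
(\eps,S)_s=(\eps_2,\Lambda Q)+c_0\Big(\frac{\lambda_s}\lambda+b\Big)+O(\rho).
\]
Since $(\eps_2,\Lambda Q)=O(|b|\eta)$ by \eqref{orth}, this is the second law.
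\end{proof}

\section{The local virial argument}

\begin{proposition}[Local virial estimate]\label{virial}
If $\beta$ is close to $2$ and $\delta$ is small, there are $c,C>0$ such that
\begin{equation}\label{LV}
b_s\ge c\big(\lambda^\beta|E_0|+\eta^2\big)-Cb^{2N}.
\end{equation}
\end{proposition}

The proof uses the quadratic forms
\begin{align*}
H_\beta(\eps)&=\frac\beta2\big\|\Dh\eps\big\|^2+\beta\int yQ^{2\beta-1}Q'\,(p\eps_1^2+\eps_2^2),\\
\cH_\beta(\eps)&=H_\beta(\eps)+\frac{(\eps_2,L_-Q')\,(\eps_2,(\Lambda Q)')}{\|Q'\|^2},\\
\Pi_\beta(\eps)&=(\eps_1,Q)^2+(\eps_1,Q')^2+(\eps_2,\Lambda Q)^2+(\eps_2,\Lambda^2Q)^2 .
\end{align*}
Note that $L_-Q'=2\beta Q^{2\beta}Q'$, because $L_+Q'=0$. The following statement is proved in
Appendix~\ref{app}.

\begin{proposition}[Spectral property]\label{SP}
There are $\beta_0<2$ and $c_1>0$ such that, for all $\beta\in(\beta_0,2)$ and
$\eps\in H^{\beta/2}$,
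\[
\cH_\beta(\eps)\ge c_1\|\eps\|_*^2-c_1^{-1}\,\Pi_\beta(\eps).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{virial}]
\emph{Step 1: An exact identity.} We pair \eqref{weq} with $\Lambda W$. By \eqref{orth} and
skew-symmetry,
\[
(w,\Lambda W)=0,\qquad (i\Lambda w,\Lambda W)=(w,i\Lambda^2W)=0 .
\]
By parity, $(iW',\Lambda W)=0$. Differentiating the first condition in \eqref{orth}, we find
\[
-(iw_s,\Lambda W)=b_s\big[(\partial_bW,i\Lambda W)-(\eps,i\Lambda\partial_bW)\big]
=(c_0+O(\delta))\,b_s .
\]
Set $\Phi(\eps)=\beta E(W+\eps)-(E'(W+\eps),\Lambda W)$. We have shown that
\begin{equation}\label{exact}
(c_0+O(\delta))\,b_s=\beta\lambda^\beta|E_0|+\Phi(\eps)+\frac{x_s}\lambda\big(i\eps,(\Lambda W)'\big).
\end{equation}

\emph{Step 2: Expansion of $\Phi$.} For $\varphi\in C_c^\infty$, \eqref{scal} gives
$\Phi(\varphi)=(E'(W+\varphi),\Lambda\varphi)$. Hence $\Phi(0)=0$ and, by density,
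$\Phi'(0)\eps=-(\Lambda E'(W),\eps)$. By \eqref{Psi} and \eqref{orth},
\[
\Phi'(0)\eps=(\Lambda W-ib\Lambda^2W-\Lambda\Psi_b,\eps)=-(\Lambda\Psi_b,\eps)=O(|b|^N\eta).
\]
With $P(z)=|z|^{2\beta+2}/(2\beta+2)$, the definition of $\Phi$ gives
\begin{align*}
\Phi(\eps)-\Phi'(0)\eps={}&\frac\beta2\big\|\Dh\eps\big\|^2
-\beta\int\big[P(W+\eps)-P(W)-P'(W)\eps\big]\\
&+\big(F(W+\eps)-F(W)-F'(W)\eps,\ \Lambda W\big).
\end{align*}
Recall that $F$ is $C^3$, that $\eps$ is bounded, and that
$|W-Q|+|\Lambda(W-Q)|\lesssim|b|Q$. By Taylor's formula, the last two terms have total integrand
\[
\Big(-\frac\beta2Q^{2\beta}+\beta Q^{2\beta-1}\Lambda Q\Big)(p\eps_1^2+\eps_2^2)
+O\big(Q(|b|+|\eps|)|\eps|^2+|\eps|^{2\beta+2}\big).
\]
The first factor equals $\beta yQ^{2\beta-1}Q'$. So \eqref{basic} yields
$\Phi(\eps)=H_\beta(\eps)+O(\delta\eta^2+|b|^N\eta)$.

\emph{Step 3: Conclusion.} We have
$(i\eps,(\Lambda W)')=-(\eps_2,(\Lambda Q)')+O(|b|\eta)$. By \eqref{laws}, the identity
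\eqref{exact} becomes
\[
(c_0+O(\delta))\,b_s=\beta\lambda^\beta|E_0|+\cH_\beta(\eps)+O(\delta\eta^2+|b|^N\eta).
\]
By \eqref{orth} and \eqref{energy},
$\Pi_\beta(\eps)\lesssim\delta(\lambda^\beta|E_0|+\eta^2)+b^{2N}$. Proposition~\ref{SP} and
Young's inequality now give \eqref{LV} for small $\delta$.
\end{proof}

\section{Proof of Theorem \ref{MT}}

\subsection{Monotonicity and the sign of $b$}
We have $\rho\lesssim b^2+\eta^2$, and $\eta^2\lesssim b_s+Cb^{2N}$ by \eqref{LV}. So
\eqref{laws} gives a constant $K$ such that, for small $\delta$,
\[
|(\log\ell)_s+b|\le Kb_s+\tfrac12|b| .
\]
We now fix $\delta$, and with it $\alpha_0$. The functions $\ell_\pm=\ell e^{\pm Kb}$ are
comparable to $\lambda$, and
\begin{equation}\label{mono}
(\log\ell_+)_s\ge-b-\tfrac12|b|,\qquad (\log\ell_-)_s\le-b+\tfrac12|b| .
\end{equation}
Also, $\|\Dh u\|^2$ is comparable to $\lambda^{-\beta}$.

Suppose that $b<0$ on all of $[0,T)$. Then $(\log\ell_+)_s\ge|b|/2$. Hence $\lambda$ is bounded
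from below, and so $T=\infty$. By \eqref{energy}, $\lambda$ is also bounded from above, and so
$\int|b|\,ds<\infty$. Integrating \eqref{LV} and using $\lambda^\beta ds=dt$, we get
\[
c|E_0|\,t\le2\delta+C\int b^{2N}ds<\infty\qquad\text{for all }t>0,
\]
which is absurd. Thus $b\ge0$ at some time. By \eqref{LV}, $b_s>0$ at every zero of $b$. It
follows that $b>0$ on some interval $[t_0,T)$.

\subsection{Finite time blow-up and the upper bound}
In this subsection, constants may depend on $u$. For $t\ge t_0$, put
$z=(\ell_-/\ell_-(t_0))^\beta$, which is comparable to $\lambda^\beta$. By \eqref{mono},
$(\log z)_s\le-\beta b/2$, and in particular $z\le1$. By \eqref{LV},
\[
(b^{2-2N})_s\le Cb\le-C'(\log z)_s .
\]
Therefore $b\gtrsim(1+|\log z|)^{-\kappa}$. In the original time variable,
\[
-z_t=-\lambda^{-\beta}z\,(\log z)_s\gtrsim b\gtrsim(1+|\log z|)^{-\kappa}.
\]
Integration over $[t,T)$ gives
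\[
T-t\lesssim\int_0^{z(t)}(1+|\log\zeta|)^\kappa\,d\zeta\lesssim z(t)\big(1+|\log z(t)|\big)^\kappa .
\]
Hence $T<\infty$. Moreover $T-t\lesssim z^{1/2}$, so that $1+|\log z|\lesssim|\log(T-t)|$ near
$T$. We conclude that
\[
\big\|\Dh u(t)\big\|^2\lesssim\frac1{z(t)}\lesssim\frac{|\log(T-t)|^\kappa}{T-t}.
\]
Since $\kappa<\theta$, this implies \eqref{rate} for $t$ close to $T$. \qed

\appendix

\section{Proof of the spectral property}\label{app}

\subsection{The case $\beta=2$}
Define $\cH_2$ and $\Pi_2$ by the same formulas as above, with $Q=Q_2$.

\begin{lemma}\label{local}
There is $c>0$ such that $\cH_2(\eps)\ge c\|\eps'\|^2$ whenever $\eps'\in L^2(\R)$ and
$\Pi_2(\eps)=0$.
\end{lemma}

\begin{proof}
We use the variable $r=2y$. In this proof, norms and integrals in $r$ are taken over
$(0,\infty)$. Put
\[
q=\sech^{1/2}r,\qquad \tau=1-\tanh r+r\sech^2r,\qquad d\mu=-\tau'\,dr=2r\tanh r\,\sech^2r\,dr .
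\]
Then $\mu$ is a probability measure, and $\tau(r)=\mu([r,\infty))$.

The form $\cH_2$ splits over the even and odd parts of $\eps_1$ and $\eps_2$. View any of these
four parts as a function $f(r)$. We have
\[
2yQ^3Q'=-3r\tanh r\sech^2r,\qquad L_-Q'=\tfrac45(Q^5)',\qquad \int_\R Q'^2\,dy=\frac{\sqrt3\,\pi}4 .
\]
So the contribution of $f$ to $\frac14\cH_2$ is
\begin{align*}
&\|f'\|^2-\tfrac{15}8\textstyle\int f^2d\mu&&\text{for either part of }\eps_1,\\
&\|f'\|^2-\tfrac38\textstyle\int f^2d\mu&&\text{for the even part of }\eps_2,\\
&\|f'\|^2-\tfrac38\textstyle\int f^2d\mu+\tfrac{48}{5\pi}(f',q^5)(f',\Lambda q)
&&\text{for the odd part of }\eps_2 .
\end{align*}
We show that each of these is at least $0.01\|f'\|^2$.

\emph{Step 1: Some integrals.} We use the classical values
\begin{gather*}
\int\sech r=\frac\pi2,\qquad \int r^2\sech r=\frac{\pi^3}8,\qquad
\int r^4\sech r=\frac{5\pi^5}{32},\\
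\int r^2\sech^2r=\frac{\pi^2}{12},\qquad
\omega:=\int q=\tfrac12B\big(\tfrac14,\tfrac12\big)=2.6220\ldots,
\end{gather*}
and the identity $(\sech^k)''=k^2\sech^k-k(k+1)\sech^{k+2}$. With $\sigma=1-\tanh r$, we have
$\tau=\sigma-r\sigma'$ and $\int_r^\infty\tau=2\log(1+e^{-2r})+r\sigma(r)$. Hence
\begin{gather*}
m:=\int r\,d\mu=2\log2,\qquad \int r^2d\mu=3\int r^2\sech^2r=\frac{\pi^2}4,\\
\int_m^\infty\tau=2\log\frac{17}{16}+\frac4{17}\log2<0.285,\\
\|\tau\|^2=2\int\sigma^2+\int r^2\sech^4r
=(4\log2-2)+\Big(\frac{\pi^2}{18}-\frac13\Big)<0.988 .
\end{gather*}
The function $\phi(r)=\int_0^1e^{-tr/2}dt$ is convex. Jensen's inequality for the measure
$r\,d\mu/m$ gives
\[
(\tau,e^{-r/2})=\int r\phi\,d\mu\ge m\,\phi\Big(\frac{\pi^2}{4m}\Big)
=\frac{8m^2}{\pi^2}\big(1-e^{-\pi^2/(8m)}\big)>0.917 .
\]

Let $J(r)=\int_r^\infty q$. Since $e^{r/2}q$ increases to $\sqrt2$, the function $e^{r/2}J$
increases from $\omega$ to $2\sqrt2<1.08\,\omega$. As $\|e^{-r/2}\|=1$, we obtain
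\begin{equation}\label{d1}
\|\tau-J/\omega\|\le\|\tau-e^{-r/2}\|+0.08<\sqrt{0.988+1-2\cdot0.917}+0.08<0.48 .
\end{equation}
Similarly,
\[
(\tau,q)=\int(\omega-J)\,d\mu\ge\omega-2\sqrt2\,\big(1-\tfrac12(\tau,e^{-r/2})\big)>1.09,
\]
and therefore
\begin{equation}\label{d2}
\min_{a\in\R}\|\tau-aq\|^2=\|\tau\|^2-\frac2\pi(\tau,q)^2<0.24 .
\end{equation}
Finally, let $g=\frac52rq+r^2q'$. Using $8q'^2=\sech+\sech''$ and integrating by parts, we find
\begin{equation}\label{d3}
\begin{gathered}
\|g\|^2=\int r^4q'^2-\frac54\int r^2q^2=\frac{5\pi^5}{256}+\frac{\pi^3}{32}<(1.01\,\omega)^2,\\
\|\Lambda q\|^2=\int r^2q'^2-\frac14\int q^2=\frac{\pi^3}{64},\qquad
\|q^5\|^2=\frac{3\pi}{16},\qquad (q^5,\Lambda q)=\frac13\int q^6=\frac\pi{12}.
\end{gathered}
\end{equation}

\emph{Step 2: Variance and mean.} The variance of $f$ under $\mu$ is at most
$\int(f-f(m))^2d\mu$. Since $m$ is the mean of $\mu$,
\[
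\int_{r<m}(m-r)\,d\mu=\int_{r>m}(r-m)\,d\mu=\int_m^\infty\tau .
\]
Applying the Cauchy--Schwarz inequality on each side of $m$, we see that the variance is at most
$0.285\|f'\|^2$. The mean of $f$ is $f(0)+(f',\tau)$. Hence, if a function $Y\in L^2$ satisfies
$f(0)=-(f',Y)$, then
\begin{equation}\label{key}
\int f^2d\mu\le\big(0.285+\|\tau-Y\|^2\big)\|f'\|^2 .
\end{equation}

\emph{Step 3: The four parts.} For the even part of $\eps_1$, we have $(f,q)=0$. Integrating by
parts, we see that $Y=J/\omega$ is admissible in \eqref{key}. For the odd part of $\eps_1$, we
have $f(0)=0$ and $(f',q)=0$, so every multiple of $q$ is admissible. In both cases, \eqref{d1}
and \eqref{d2} give
\[
\tfrac{15}8\int f^2d\mu\le\tfrac{15}8(0.285+0.24)\|f'\|^2\le0.99\|f'\|^2 .
\]

For the even part of $\eps_2$, take $Y=(J+g)/\omega$. Then $Y(0)=1$, and
$\omega Y'=\Lambda^2q+\frac52\Lambda q$ is orthogonal to $f$. So $Y$ is admissible. By \eqref{d1}
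and \eqref{d3}, $\|\tau-Y\|<1.49$, and
\[
\tfrac38\int f^2d\mu\le\tfrac38(0.285+1.49^2)\|f'\|^2\le0.94\|f'\|^2 .
\]

For the odd part of $\eps_2$, we have $f(r)^2\le r\|f'\|^2$. As in Bargmann's bound \cite{B}, it
follows that $\frac38\int f^2d\mu\le\frac38m\|f'\|^2\le0.52\|f'\|^2$. In any real Hilbert space,
$2(h,A)(h,B)\ge((A,B)-\|A\|\|B\|)\|h\|^2$. By \eqref{d3}, this gives
\[
\frac{48}{5\pi}(f',q^5)(f',\Lambda q)\ge\Big(\frac25-\frac{3\sqrt3\,\pi}{20}\Big)\|f'\|^2
\ge-0.42\|f'\|^2 .
\]
Since $0.52+0.42=0.94$, the lemma is proved.
\end{proof}

\subsection{The case of $\beta$ close to $2$}

\begin{proof}[Proof of Proposition \ref{SP}]
If the statement fails, there are $\beta_n\to2$ and $\eps^n\in H^{\beta_n/2}$ with
\[
\|\eps^n\|_*=1,\qquad \cH_{\beta_n}(\eps^n)+n\,\Pi_{\beta_n}(\eps^n)\le1/n .
\]
By \eqref{morrey} and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to
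some $\eps$, and $|\eps^n|\le C\jy^{1/2}$. For $\varphi\in C_c^\infty$,
\[
|(\eps^n,\varphi')|\le\big\||D|^{\beta_n/2}\eps^n\big\|\,\big\||D|^{1-\beta_n/2}\varphi\big\| .
\]
Hence $\eps'\in L^2$ and $\|\eps'\|\le\liminf\||D|^{\beta_n/2}\eps^n\|$.

By Lemma~\ref{solve}(1)--(2) and dominated convergence, all the other terms in
$\cH_{\beta_n}(\eps^n)$ and $\Pi_{\beta_n}(\eps^n)$ converge to the corresponding terms for
$\beta=2$. Thus $\Pi_2(\eps)=0$ and $\cH_2(\eps)\le0$. By Lemma~\ref{local}, $\eps$ is constant.
Since $\int Q_2\ne0$ and $\int\Lambda Q_2\ne0$, the condition $\Pi_2(\eps)=0$ forces $\eps=0$.

But then $\eps^n(0)\to0$, so $\||D|^{\beta_n/2}\eps^n\|\to1$, while the other terms tend to $0$.
Therefore $\cH_{\beta_n}(\eps^n)\to1$, a contradiction.
\end{proof}

\end{document}
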